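\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The infinity Bernoulli problem]{The infinity Bernoulli problem:\\ arbitrary boundary data\\ and the limit of variational solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of the interior Bernoulli problem for the infinity Laplacian for every non-negative continuous boundary datum, and we deduce necessary and sufficient conditions for existence and for uniqueness. For a constant datum, we decide whether the variational solutions of the $p$-Bernoulli problem converge as $p\to+\infty$. In the plane they converge on every bounded domain, and we identify the limit. In every dimension $n\geq3$ there is a $C^{1,1}$ domain on which they have no limit. This answers three questions of Crasta and Fragal\`a.
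\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the free boundary problem
\begin{equation}\label{f:P}
\begin{cases}
\Delta_\infty u=0 & \text{in } \Omega^+(u):=\{x\in\Omega:\ u(x)>0\},\\
u=g & \text{on } \partial\Omega,\\
|\nabla u|=\lambda & \text{on } F(u):=\partial\Omega^+(u)\cap\Omega .
\end{cases}
\tag*{$(P)_{\lambda,g}$}
\end{equation}
Here $\Omega\subset\R^n$, $n\geq2$, is open, bounded and connected, $\lambda>0$, and $\Delta_\infty u=\nabla^2u\,\nabla u\cdot\nabla u$. The datum $g\in C(\partial\Omega)$ is non-negative and not identically zero. We write
\[
d:=\dist(\cdot,\R^n\setminus\Omega),\qquad \Omega_r:=\{d>r\},\qquad R_\Omega:=\max d .
\]
We begin with an account of what is known.

\subsection{The case of a constant datum}
For $g\equiv1$ the problem was studied by Crasta and Fragal\`a \cite{CF}. They showed that the non-constant solutions are the infinity harmonic potentials of certain compact subsets of $\{d\geq1/\lambda\}$. A solution is called \emph{genuine} if its zero set has interior points. When $\lambda>1/R_\Omega$, the potential $w_{1/\lambda}$ of $\overline{\Omega_{1/\lambda}}$ is a genuine solution, and it is the only one if
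\begin{equation}\label{f:H}
\Omega_{1/\lambda}\text{ is connected}\qquad\text{and}\qquad\overline{\Omega_{1/\lambda}}=\{d\geq1/\lambda\}.
\end{equation}
They also considered the \emph{variational solutions} of the $p$-Bernoulli problem, that is, the minimizers over $1+W^{1,p}_0(\Omega)$ of the functional of Alt--Caffarelli type \cite{AC,DP}
\[
J^\lambda_p(u):=\frac1p\int_\Omega\Big(\frac{|\nabla u|}{\lambda}\Big)^p+\frac{p-1}{p}\,|\{u>0\}| .
\]
As $p\to+\infty$, these converge along subsequences to genuine solutions, and hence to $w_{1/\lambda}$ under \eqref{f:H}.

Problems (i), (iii) and (iv) in \cite[Section 1.5]{CF} ask for an extension to non-constant data, for a minimal genuine solution, and whether the variational solutions converge, and to what, when uniqueness fails. We have found no earlier treatment of these questions.

\subsection{Related problems for the infinity Laplacian}
The exterior Bernoulli problem and its approximation are studied in \cite{MPS,KS}, a supremal minimization problem on convex domains in \cite{CF2}, and the Lipschitz regularity for a two-phase problem in \cite{ATU}. Rossi and Teixeira \cite{RT} allow a non-constant Lipschitz datum in a problem with a volume constraint. Under a compatibility condition, which amounts to $\lambda\geq\operatorname{Lip}(g)$, their limiting positivity set is $\Omega\cap\bigcup_{y\in\partial\Omega}B_{g(y)/\lambda}(y)$.

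Our treatment of general data uses Jensen's auxiliary equation \cite{Jen} and the patching construction of Crandall, Gunnarsson and Wang \cite{CGW}. The idea of trapping a solution between an infinity harmonic function and its patched version is taken from the work of Juutinen, Parviainen and Rossi \cite{JPR} on gradient constraints.

\subsection{Notion of solution}
As in \cite{CF}, we use the definition of De Silva \cite{DS}.

\begin{definition}\label{d:sol}
A non-negative $u\in C(\overline\Omega)$ is a solution to \ref{f:P} if it is infinity harmonic in $\Omega^+(u)$ in the viscosity sense, equals $g$ on $\partial\Omega$, and satisfies the following for every $x\in F(u)$ and every $\varphi$ of class $C^2$ with $\varphi(x)=0$, $\nabla\varphi(x)\neq0$:
\begin{itemize}
\item[(c1)] if $\varphi^+\leq u$ near $x$, then $|\nabla\varphi(x)|\leq\lambda$;
\item[(c2)] if $\varphi^+\geq u$ near $x$, then $|\nabla\varphi(x)|\geq\lambda$.
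\end{itemize}
\end{definition}

\subsection{Synopsis of the results}
The first two items concern an arbitrary datum, the last two the datum $g\equiv1$.

\smallskip
$\bullet$ \emph{Characterization of solutions.} We attach to $g$ a positive continuous function $d_g$, independent of $\lambda$, which equals $d$ when $g\equiv1$. Its superlevel sets determine all the solutions (Theorem \ref{t:char}). No regularity of $\partial\Omega$ is needed, and $g$ may vanish and need not be Lipschitz.

\smallskip
$\bullet$ \emph{Existence, uniqueness and regularity.} There is always a smallest solution. Genuine solutions exist exactly when $\lambda>1/\sup d_g$, and the analogue of \eqref{f:H} for $d_g$ is necessary as well as sufficient for uniqueness (Corollary \ref{c:eu}). The boundary of the interior of the zero set has touching balls from the positive side and locally finite $\Hm^{n-1}$ measure (Corollary \ref{c:reg}).

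\smallskip
$\bullet$ \emph{Convergence in the plane.} For $n=2$ the variational solutions converge to $w_{1/\lambda}$ on every domain and for every $\lambda>1/R_\Omega$, with neither assumption in \eqref{f:H} (Theorem \ref{t:plane}).

\smallskip
$\bullet$ \emph{Failure of convergence in higher dimensions.} For every $n\geq3$ there are a $C^{1,1}$ domain and a $\lambda>1/R_\Omega$ for which no family of variational solutions converges, even pointwise (Theorem \ref{t:counter}).

\smallskip
The dimension enters in the following way. Let $\lambda=1$. Near $\{d=1\}\setminus\overline{\Omega_1}$ a minimizer can only vanish on a layer whose thickness is of order $1/p$. Along a ray of the distance function, a layer of thickness $s/p$ lowers $pJ^1_p$ by about $s$, at a cost of at least about $e^{s-(n-1)}$. For $n=2$ this comparison is exactly borderline, and the main work is to find a strict gain by using both sides of the layer. For $n\geq3$ the layer pays off when the boundary is corrugated on the scale $p^{-1/2}$ along a suitable hexagonal lattice.

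\subsection{Open problems}
Our methods leave the following questions open.
\begin{itemize}
\item[(i)] Can convergence fail on a domain of class $C^2$?
\item[(ii)] Does Theorem \ref{t:plane} extend to every datum $g$?
\item[(iii)] Is there a classification of the solutions when $\lambda$ depends on $x$?
\end{itemize}

\section{Some preliminary results}

\subsection{About infinity harmonic functions}
We use the following standard facts \cite{ACJ,CEG,Jen}. On bounded open sets the comparison principle holds, and the Dirichlet problem with continuous data is solvable. A non-negative infinity harmonic function on a connected open set is positive or identically zero. An infinity harmonic function minimizes $\|\nabla u\|_{L^\infty(O)}$, for its own boundary values, on each open $O$ compactly contained in its domain. An infinity subharmonic $u\in C(\Omega)$ is locally Lipschitz, the function $L(u,x):=\lim_{r\to0}\operatorname{Lip}(u,B_r(x))$ is upper semicontinuous, and
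\begin{equation}\label{f:slope}
\max_{\overline B_r(x)}u\geq u(x)+rL(u,x)\qquad\text{for }0<r<d(x).
\end{equation}
A non-negative continuous function which is infinity harmonic where it is positive is infinity subharmonic, since a test function touching it from above at a zero has zero gradient.

Let $K$ be relatively closed in $\Omega$, with $g=0$ on $\overline K\cap\partial\Omega$. Its \emph{potential} $w_K\in C(\overline\Omega)$ is the function which is infinity harmonic in $\Omega\setminus K$, equals $g$ on $\partial\Omega$, and vanishes on $K$. We set $h:=w_\emptyset$, so that $h>0$ in $\Omega$.

\subsection{Jensen's equation}
Consider, in the viscosity sense,
\begin{equation}\label{f:J}
\min\{\Delta_\infty v,\ |\nabla v|-\lambda\}=0\qquad\text{in }\Omega .
\end{equation}
Thus $v$ is a supersolution if every test function touching it from below satisfies $\Delta_\infty\varphi\leq0$ or $|\nabla\varphi|\leq\lambda$ at the contact point. The next statement collects results of \cite{Jen,CGW}; see \cite[Section 2.2]{JPR}.

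\begin{theorem}\label{t:known}
The comparison principle holds for sub- and supersolutions of \eqref{f:J} in $C(\overline\Omega)$, and there is a unique solution $v_\lambda\in C(\overline\Omega)$ equal to $g$ on $\partial\Omega$. It is infinity subharmonic, and $L(v_\lambda,\cdot)\geq\lambda$ in $\Omega$. If $V_\lambda$ denotes the open set $\{x\in\Omega:\ L(h,x)<\lambda\}$, then $v_\lambda=h$ on $\overline\Omega\setminus V_\lambda$ and $|\nabla v_\lambda|\leq\lambda$ a.e.\ in $V_\lambda$.
\end{theorem}

When $\lambda$ is fixed we write $v$ and $V$.

\begin{lemma}[gradient estimate]\label{l:lip}
Let $K\subset\Omega\cap\{v\leq0\}$ be relatively closed in $\Omega$. Then $K\subset V$, the potential $w_K$ is defined, $w_K\geq v$ with equality outside $V$, and $|\nabla w_K|\leq\lambda$ a.e.\ in $V$.
\end{lemma}

\begin{proof}
We have $K\subset V$ because $h>0$, and $g=v\leq0$ on $\overline K\cap\partial\Omega$. By comparison, $v^+\leq w_K\leq h$. Hence $w_K=v^+$ outside $V\setminus K$, and for $\tau>0$ the open set $\{w_K>v^++\tau\}$ is compactly contained in $V\setminus K$. On it, the minimizing property gives $|\nabla w_K|\leq\lambda$ a.e. Finally, $\nabla w_K=\nabla v^+$ a.e.\ on $\{w_K=v^+\}$.
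\end{proof}

\begin{lemma}[rays]\label{l:rays}
Let $w\in C(\overline\Omega)$ be infinity subharmonic, with $|\nabla w|\leq\lambda$ a.e.\ in $V$ and $w=v$ on $\partial V$. Let $x\in V$ and $L(w,x)\geq\lambda$.
\begin{itemize}
\item[(a)] If $B_r(x)\subset V$ and $r<d(x)$, there is a unit vector $e$ such that $w(x+te)=w(x)+\lambda t$ for $0\leq t\leq r$.
\item[(b)] $w(x)\leq v(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{f:slope} and the gradient bound. It implies $L(w,x+re)\geq\lambda$, so we can iterate it from $x_0=x$, setting $x_{k+1}=x_k+r_ke_k$ with $r_k=\frac12\dist(x_k,\partial V)$. Since $w$ is bounded, $\sum r_k<\infty$, and $x_k$ tends to a point of $\partial V$. The sequence $(w-v)(x_k)$ is non-decreasing and tends to $0$.
\end{proof}

\subsection{A substitute for the distance function}
For $x\in\Omega$ we set
\[
d_g(x):=\frac1{L(w_{\{x\}},x)} .
\]
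The denominator is positive. Indeed $w_{\{x\}}>0$ in the connected set $\Omega\setminus\{x\}$, so in a small ball with $x$ on its boundary it lies above a positive cone vanishing on that boundary. Put
\[
N_\lambda:=\{x\in\Omega:\ d_g(x)>1/\lambda\},\qquad Z_\lambda:=\{x\in\Omega:\ d_g(x)\geq1/\lambda\}.
\]

\begin{proposition}\label{p:dg}
We have $Z_\lambda=\Omega\cap\{v_\lambda\leq0\}$ and $N_\lambda=\{v_\lambda<0\}=\interior Z_\lambda$. In particular $d_g$ is continuous.
\end{proposition}

\begin{proof}
If $v_\lambda(x)\leq0$, Lemma \ref{l:lip} gives $L(w_{\{x\}},x)\leq\lambda$. Conversely, this inequality makes $w_{\{x\}}$ a supersolution of \eqref{f:J}, whence $v_\lambda(x)\leq0$. This proves the first identity.

For $\mu>\lambda$, comparison gives
\[
\tfrac\mu\lambda v_\lambda-\big(\tfrac\mu\lambda-1\big)\max g\leq v_\mu\leq v_\lambda ,
\]
so $v_\lambda(x)$ is continuous in $\lambda$. If $v_\lambda(x)\leq0$, then $x\in V_\lambda$, and for small $r$ we get from \eqref{f:slope}
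\[
v_\mu(x)+\mu r\leq\max_{\overline B_r(x)}v_\lambda\leq v_\lambda(x)+\lambda r ,
\]
so that $v_\mu(x)<0$. Hence $\{v_\mu<0\}=\bigcup_{\lambda<\mu}Z_\lambda=N_\mu$. Finally $v_\lambda$ has no local maximum, by \eqref{f:slope}, so it is negative in $\interior Z_\lambda$.
\end{proof}

\begin{remark}
If $g$ is $\lambda$-Lipschitz, then $v_\lambda(x)=\max_{y\in\partial\Omega}(g(y)-\lambda|x-y|)$, and $\Omega\setminus Z_\lambda$ is the union of balls which appears in \cite{RT}. In particular $d_g=d$ when $g\equiv1$.
\end{remark}

\subsection{Sets with touching balls}
We shall use the following well-known observation twice.

\begin{lemma}\label{l:balls}
Let $X\subset\R^n$ and $\diam X\leq R/2$. Assume that each $x\in X$ lies on the boundary of an open ball of radius $R$ disjoint from $X$. Then $X$ is covered by $C_n$ Lipschitz graphs, and $\Hm^{n-1}(X)\leq C_n(\diam X)^{n-1}$.
\end{lemma}

\begin{proof}
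If $x+Re_x$ is the centre of the ball, then $(x'-x)\cdot e_x\leq|x'-x|/4$ for $x'\in X$. So, if $e_x$ and $e_{x'}$ are within $1/4$ of a unit vector $e$, then $|(x'-x)\cdot e|\leq|x'-x|/2$. It remains to let $e$ range over a finite $\frac14$-net of the sphere.
\end{proof}

\section{Characterization of solutions}

\begin{definition}
Let $\mathcal K_{\lambda,g}$ be the family of the relatively closed, possibly empty, sets $K\subset\Omega$ such that
\begin{itemize}
\item[(i)] $K\subset Z_\lambda$;
\item[(ii)] $\interior K$ is a (possibly empty) union of connected components of $N_\lambda$;
\item[(iii)] the boundary of each component of $\Omega\setminus K$ contains a point of $\partial\Omega$ where $g>0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:char}
For every $\lambda>0$, the map $K\mapsto w_K$ is a bijection from $\mathcal K_{\lambda,g}$ onto the set of solutions to \ref{f:P}. Its inverse is $u\mapsto\Omega\cap\{u=0\}$.
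\end{theorem}

\begin{proof}
By the maximum principles, (iii) holds if and only if $w_K>0$ in $\Omega\setminus K$.

Let $u$ be a solution and $K:=\Omega\cap\{u=0\}$. Then $u=w_K$ and (iii) holds. If a test function with non-zero gradient touches $u$ from below at $x\in K$, then $x\in F(u)$ and (c1) applies. Hence $u$ is a supersolution of \eqref{f:J}, so $u\geq v$, which gives (i).

Let $A:=\interior K$, and note that $\partial A\cap\Omega\subset F(u)$. Suppose that a ball $B_r(y)\subset A$ touches $\partial A$ at $x\in\Omega$. If $L(u,x)<\mu<\lambda$, then $u\leq\mu(|\cdot-y|-r)^+$ near $x$, against (c2). So $L(u,x)\geq\lambda$. Such points $x$ are dense in $\partial A\cap\Omega$, and by upper semicontinuity $L(u,\cdot)\geq\lambda$ on all of $\partial A\cap\Omega$. By Lemmas \ref{l:lip} and \ref{l:rays}(b), $v\geq u=0$ there. Thus the open set $A\subset\interior Z_\lambda=N_\lambda$ has no boundary point in $N_\lambda$, which is (ii).

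Conversely, let $K\in\mathcal K_{\lambda,g}$ and $x\in F(w_K)=\partial K\cap\Omega$. By Lemma \ref{l:lip}, $w_K\leq\lambda|\cdot-x|$ near $x$, and (c1) follows. Let $\varphi$ be as in (c2). Near $x$ the function $w_K$ vanishes on $\{\varphi<0\}$, so $x\in\partial(\interior K)$. By (ii), $x\notin N_\lambda$, that is, $v(x)=0$. Since $v\leq w_K\leq\varphi^+$ near $x$, inequality \eqref{f:slope} gives $\max_{\overline B_r(x)}\varphi\geq\lambda r$ for small $r$. Hence $|\nabla\varphi(x)|\geq\lambda$.
\end{proof}

\section{Existence, uniqueness and regularity}

\begin{corollary}\label{c:eu}
Let $\lambda>0$.
\begin{itemize}
\item[(a)] The potential of $Z_\lambda$ is the smallest solution to \ref{f:P}. A solution with non-empty free boundary exists if and only if $Z_\lambda\neq\emptyset$.
\item[(b)] A genuine solution exists if and only if $\lambda>1/\sup_\Omega d_g$, where $1/\infty=0$.
\item[(c)] In that case, it is unique if and only if $N_\lambda$ is connected and $Z_\lambda=\overline{N_\lambda}\cap\Omega$.
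\end{itemize}
\end{corollary}

\begin{proof}
The set $Z_\lambda$ belongs to $\mathcal K_{\lambda,g}$, because $\interior Z_\lambda=N_\lambda$ and $w_{Z_\lambda}\geq v>0$ in $\Omega\setminus Z_\lambda$. Theorem \ref{t:char} now gives (a), (b) and the sufficiency in (c).

For the necessity, let $A$ be a component of $N_\lambda$ and $K:=\overline A\cap\Omega$. Then $K\subset Z_\lambda$ and $\interior K=A$. It is enough to check (iii), since uniqueness then forces $K=Z_\lambda$ and $A=N_\lambda$.

Suppose that a component $U$ of $\Omega\setminus K$ violates (iii). Then $v\leq0$ on $\partial U$, hence in $U$, and so $U\subset N_\lambda$. Take a ball $B\subset U$ touching $\partial U$ at a point $x\in\Omega$, with outer normal $\nu$ at $x$. Then $x\in\partial A$ and $v(x)=0$. Fix a small $r$ and, for $z$ near $x$, let $e_z$ be a direction given by Lemma \ref{l:rays}(a) for $v$. A limit point $e$ of $e_z$ as $z\to x$ satisfies $v(x+re)=\lambda r$. Then $v>0$ in $B_r(x+re)$, and therefore $e=\nu$. Since $\nabla v(z)=\lambda e_z$ at points of differentiability, $v$ increases in the direction $\nu$ near $x$. So each point of $A$ close to $x$ is joined to $B$, inside $N_\lambda$, by a segment of direction $-\nu$. This contradicts $A\cap U=\emptyset$.
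\end{proof}

\begin{corollary}\label{c:reg}
Let $u$ be a solution, $A:=\interior\{u=0\}$, $x\in F(u)$ and $r:=d(x)/2$. Then $u$ is $\lambda$-Lipschitz in $B_r(x)$. If $x\in\partial A$, then $x$ lies on the boundary of a ball of radius $r$ contained in $\Omega^+(u)$, and
\[
\Hm^{n-1}(\partial A\cap B_\rho(x))\leq C_n\rho^{n-1}\qquad\text{for }\rho\leq d(x)/10 .
\]
\end{corollary}

\begin{proof}
Applying \eqref{f:slope} to $-h$ we get $v=h\geq\lambda d$ on $\overline\Omega\setminus V$. If $z$ is a point of $\partial V$ nearest to $x$, then $\lambda(d(x)-|x-z|)\leq v(z)\leq\lambda|x-z|$. So $B_r(x)\subset V$, and Lemma \ref{l:lip} gives the first claim.

If $x\in\partial A$, then $v(x)=0$, and by Lemma \ref{l:rays}(a) there is $y\in\partial B_r(x)$ with $v(y)=\lambda r$. Suppose that $v(z)\leq0$ for some $z\in B_r(y)\subset\Omega$. Let $z'$ be the first point of $[z,y]$ outside $V$, or $z'=y$ if there is none. In both cases
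\[
v(z')\geq\lambda(r-|z'-y|)>\lambda|z'-z|\geq v(z'),
\]
which is absurd. Thus $u\geq v>0$ in $B_r(y)$. The last claim follows from Lemma \ref{l:balls}.
\end{proof}

\section{Asymptotics of variational solutions as $p\to+\infty$}

From now on $g\equiv1$. The next two theorems answer problem (iv) of \cite{CF}.

\begin{theorem}[convergence in the plane]\label{t:plane}
Let $\Omega\subset\R^2$ be any bounded domain, let $\lambda>1/R_\Omega$, and let $u_p$ be any minimizer of $J^\lambda_p$ over $1+W^{1,p}_0(\Omega)$. As $p\to+\infty$, we have $u_p\to w_{1/\lambda}$ uniformly in $\overline\Omega$, and $\{u_p=0\}\to\overline{\Omega_{1/\lambda}}$ in the Hausdorff distance.
\end{theorem}

\begin{theorem}[failure of convergence]\label{t:counter}
Let $n\geq3$. There exist a bounded domain $\Omega\subset\R^n$ of class $C^{1,1}$ with $R_\Omega>1$, and a point $x_*\in\Omega$, such that every family $(u_p)_{p>n}$ of minimizers of $J^1_p$ over $1+W^{1,p}_0(\Omega)$ satisfies
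\[
0=\liminf_{p\to+\infty}u_p(x_*)<\limsup_{p\to+\infty}u_p(x_*).
\]
\end{theorem}

The proofs are given in Sections \ref{s:plane} and \ref{s:counter}. Here we establish the estimates common to both. By scaling we take $\lambda=1$. For $p>n$ set
\[
q:=p-1,\qquad \alpha:=1-\frac{n-1}{q},\qquad \e:=p^{-1/8}.
\]
A \emph{competitor} is a continuous $u\colon\R^n\to[0,1]$ with $\nabla u\in L^p$ and $u=1$ outside $\Omega$. The minimizers of $J^1_p$, extended by $1$, are the minimizers among competitors of
\[
E_p(u):=\int|\nabla u|^p-q\,|\{u=0\}| .
\]
They are $p$-harmonic in $\Omega^+(u)$ and satisfy $\int|\nabla u|^p\leq q|\Omega|$. Hence they are precompact in $C(\overline\Omega)$ as $p\to+\infty$. Recall also that uniform limits of $p$-harmonic functions, as $p\to+\infty$, are infinity harmonic \cite{BDM}.

In this section and the next, $u$ is a minimizer and $K:=\{u=0\}$. The constants, the terms $o(1)$ and the meaning of ``$p$ large'' do not depend on the choice of $u$.

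\begin{lemma}[barriers]\label{l:bar}
We have $1-(d/\alpha)^\alpha\leq u\leq\alpha^{-1}\dist(\cdot,K)$. In particular $d\geq\alpha$ on $K$.
\end{lemma}

\begin{proof}
Fix $y\in\R^n$ with $u(y)>0$. Let $R:=\alpha u(y)$ and
\[
\psi(x):=u(y)\big(1-(|x-y|/R)^\alpha\big)^+ .
\]
Both inequalities follow if we prove that $u\geq\psi$, the first one by taking $y\notin\Omega$.

The function $\psi\in W^{1,p}(\R^n)$ is $p$-harmonic in $B_R(y)\setminus\{y\}$, where $|\nabla\psi|=(|x-y|/R)^{\alpha-1}>1$. Since $(\psi-u)^+$ is continuous and vanishes outside this punctured ball, it can be used as a test function. Set $D:=\{\psi>u\}$ and
\[
G:=|\nabla u|^p-|\nabla\psi|^p-p|\nabla\psi|^{p-2}\nabla\psi\cdot(\nabla u-\nabla\psi)\geq0 .
\]
The inequality $E_p(u)\leq E_p(\max\{u,\psi\})$ then reads $\int_DG\leq q|K\cap D|$. But $G=q|\nabla\psi|^p>q$ a.e.\ on $K\cap D$. Hence $|K\cap D|=0$ and $G=0$ a.e.\ in $D$. By strict convexity $\nabla(\psi-u)^+=0$, and so $D=\emptyset$.
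\end{proof}

To a non-empty compact set $A\subset K$ we associate the set
\[
T(A):=\{z:\ d(z)\geq\e,\ \ d(z)+\dist(z,A)\leq1+p^{-1/2}\}.
\]
We shall estimate the energy in $T(A)$ from below and from above.

\begin{lemma}[energy along segments]\label{l:seg}
Fix $C_0>0$ and a weight $m\in C([0,2])$ with $\inf_{(0,2]} t^{1-n}m(t)>0$. Let $y\notin\Omega$, $|e|=1$ and $a\geq1/4$ satisfy
\[
a+\dist(y+ae,A)\leq1+C_0/p .
\]
For $p$ large, $y+te\in T(A)$ for all $t\in[2\e,a]$. If $u$ is absolutely continuous on this segment, then
\[
\mathcal E:=\int_{2\e}^a|\partial_tu(y+te)|^p\,m(t)\,dt\geq c>0 .
\]
If in addition $y+ae\in A$, and we write $a=1-s/q$, then $s$ is bounded and
\[
\mathcal E\geq\exp\Big(s+\int_0^1\log m\Big)-o(1).
\]
These statements are uniform in $A,y,e,a$.
\end{lemma}

\begin{proof}
For $z=y+te$ with $t\leq a$ we have $\dist(z,A)\leq1-t+C_0/p$. Hence
\[
t\geq d(z)\geq\alpha-\dist(z,A)\geq t-C/p,
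\]
and the first claim follows.

By Lemma \ref{l:bar}, $u(y+2\e e)\geq1-2\e-o(1/q)$, and $u(y+ae)\leq1-a-s/q$ with $s=-C$. If $y+ae\in A$, the last inequality holds with $s=q(1-a)$, which is bounded because $a\geq\alpha$. Moreover
\[
\int_{2\e}^am^{-1/q}=a-2\e-\frac1q\Big(\int_0^a\log m+o(1)\Big).
\]
In both cases H\"older's inequality gives
\[
\mathcal E\geq\Big(a-2\e+\frac{s-o(1)}q\Big)^{p}\Big(\int_{2\e}^am^{-1/q}\Big)^{-q}
=a\exp\Big(\frac1a\Big(s+\int_0^a\log m\Big)\Big)+o(1).\qedhere
\]
\end{proof}

We shall use the elementary identity
\begin{equation}\label{f:id}
t\,|x-y-e|^2=|x-z|^2-(1-t)|x-y|^2+t(1-t),\qquad z=y+te,\quad|e|=1 .
\end{equation}

\begin{lemma}[removal of a part of $K$]\label{l:rem}
Let $A^\e:=\{\dist(\cdot,A)<\e\}$. For $p$ large, independently of $A$,
\[
\int_{T(A)}|\nabla u|^p\leq q\,|K\cap A^\e|+|\Omega|\,e^{-\sqrt p}.
\]
\end{lemma}

\begin{proof}
Let $\eta:=p^{-1/2}$ and $\psi:=\min\{1,(1-\eta)\dist(\cdot,K\setminus A^\e)\}$, with $\psi\equiv1$ if $K\subset A^\e$. Comparing $u$ with $\max\{u,\psi\}$, we obtain the stated bound for the integral over $\{u<\psi\}$. It remains to show that $u<\psi$ on $T(A)$.

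Write $z\in T(A)$ as $y+te$, with $y\in\partial\Omega$ and $t=d(z)\in[\e,1+\eta]$. Let $x\in K$ and $|x-z|\leq1-t+4\eta$. If $t\leq1$, then \eqref{f:id} and $|x-y|\geq\alpha$ give $|x-y-e|^2\leq C\eta/\e$. If $t>1$, then $|x-y-e|\leq5\eta$. So all such points $x$ lie in a ball of radius $Cp^{-3/16}=o(\e)$. One of them belongs to $A$, hence all of them belong to $A^\e$. Since $1-t+4\eta<1$, we conclude by Lemma \ref{l:bar} that
\[
\psi(z)\geq1-t+3\eta>(1-t+\eta)/\alpha\geq u(z).\qedhere
\]
\end{proof}

The next proof uses an iteration of hole-filling type, as in \cite{Wid}.

\begin{proposition}[a criterion for positivity]\label{p:clear}
Let $x_*\in\Omega$, $\rho>0$, and let $d\leq1$ in $B_{3\rho}(x_*)$. Assume that there is $c>0$ such that, for $p$ large, for every minimizer and every non-empty compact $A\subset K\cap\overline B_{2\rho}(x_*)$,
\begin{equation}\label{f:gain}
\int_{T(A)}|\nabla u|^p\geq(1+c)\,q\,|A| .
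\end{equation}
Then, for $p$ large, no minimizer vanishes in $\overline B_\rho(x_*)$.
\end{proposition}

\begin{proof}
Let $M(s):=q|K\cap\overline B_s(x_*)|$. By \eqref{f:gain} and Lemma \ref{l:rem},
\[
(1+c)M(s)\leq M(s+\e)+|\Omega|e^{-\sqrt p}\qquad\text{for }s\leq2\rho .
\]
Iterating $\lfloor\rho/(2\e)\rfloor$ times, we see that $M(3\rho/2)$ tends to zero faster than any power of $1/p$.

Suppose that $x\in K\cap\overline B_\rho(x_*)$, and let $y$ be a nearest boundary point, so that $\alpha\leq|x-y|\leq1$. If the unit vector $e$ makes an angle at most $p^{-1/2}$ with $x-y$, then $|y+e/2-x|\leq1/2+C/p$. Apply Lemma \ref{l:seg} with $A=\{x\}$, $a=1/2$, $m(t)=t^{n-1}$, and integrate in polar coordinates around $y$. Together with Lemma \ref{l:rem} this gives
\[
c'p^{-(n-1)/2}\leq\int_{T(\{x\})}|\nabla u|^p\leq M(3\rho/2)+|\Omega|e^{-\sqrt p},
\]
which is false for $p$ large.
\end{proof}

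\section{Convergence in the plane}\label{s:plane}

\subsection{A geometric lemma}
Let $Y\subset\R^2$ be finite and $d_Y:=\dist(\cdot,Y)$. For $(y,e)\in Y\times S^1$, the corresponding \emph{ray} is the set of points $y+te$, $t\geq0$, with $d_Y(y+te)=t$. We call $y$ its \emph{foot} and denote its length by $\ell\in(0,+\infty]$. If $\mu$ is the arc length measure on $Y\times S^1$, polar coordinates in each Voronoi cell give
\begin{equation}\label{f:polar}
\int_{\R^2}f=\int_{Y\times S^1}\int_0^\ell f(y+te)\,t\,dt\,d\mu .
\end{equation}
Given $\delta,r>0$, put $\ell_0:=1-\delta r^2$. A ray is \emph{long} if $\ell\geq\ell_0$, and \emph{short} otherwise. Let $\mathcal L$ be the union of the long rays, and let
\[
W(x):=\big\{z:\ \tfrac14\leq d_Y(z)\leq\tfrac34,\ \ d_Y(z)+|z-x|\leq1+13r^2\big\}.
\]

\begin{lemma}\label{l:geo}
There is an absolute constant $\delta\in(0,1/2)$ with the following property. If $0<r<\delta$, $d_Y(x)=\ell_0$, and $d_Y\leq1+\delta r^2$ in $B_{2r}(x)$, then $|W(x)\setminus\mathcal L|\geq\delta r$.
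\end{lemma}

\begin{proof}
We begin with an estimate on feet. Let $z=y+te$ and $z'=y'+t'e'$, with $t,t'\leq3/4$, lie on rays of length at least $7/8$. The open ball $B_{7/8}(y+\frac78e)$ does not contain $y'$, whence $(z-y)\cdot(y'-y)\leq\frac37|y-y'|^2$. Adding the symmetric inequality, we get $|y-y'|\leq7|z-z'|$. If $d_Y\leq3/4$ on $[z,z']$, this improves to
\begin{equation}\label{f:var}
|y-y'|\leq7\,\Hm^1([z,z']\setminus\mathcal L).
\end{equation}
Indeed, on the compact set $([z,z']\cap\mathcal L)\cup\{z,z'\}$ the foot is a $7$-Lipschitz function with finitely many values. Its extension by affine interpolation is $7$-Lipschitz and has zero derivative a.e.\ on that set.

Suppose now that the lemma fails along a sequence with $\delta\to0$, and hence $r\to0$. We pass to subsequences without mention. Choose coordinates in which $x=0$ and $y_0:=(0,-\ell_0)\in Y$. Let
\[
Q^+:=[-2r,2r]\times[\tfrac13,\tfrac23],\qquad Q^-:=-Q^+ .
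\]

\emph{Step 1: the rays on one side form a fan.}
On $Q^-$ we have $|z|+|z-y_0|\leq1+12r^2$ and $d_Y(z)\geq\ell_0-|z|$, so $Q^-\subset W(0)$. By Fubini's theorem, some horizontal section $S$ of $Q^-$, at height $-t$, has $\Hm^1(S\setminus\mathcal L)=o(r)$. Its midpoint $z_0$ lies on a long ray with foot $y_0$. By \eqref{f:var}, the foot $y$ of any $z\in S\cap\mathcal L$ satisfies $|y-y_0|=o(r)$. Since $y_0$ and $y$ are nearest to $z_0$ and $z$ respectively,
\[
2(y-y_0)\cdot(z_0-y_0)\leq|y-y_0|^2\leq2(y-y_0)\cdot(z-y_0),
\]
so the second coordinate of $y-y_0$ is $o(r^2)$.

For each fixed $s\in[-2,2]$, choose $z\in S\cap\mathcal L$ with first coordinate $(1-t)sr+o(r)$. The direction of its ray is $e=(sr+o(r),\,1-s^2r^2/2+o(r^2))$. Thus the point $x_s:=y+\ell_0e$ satisfies
\[
x_s=\big(sr+o(r),\ -s^2r^2/2+o(r^2)\big),\qquad d_Y(x_s)=\ell_0 .
\]

\emph{Step 2: two distant feet on the other side.}
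For $k=\pm1$ let $\bar x_k:=x_k+(0,3\delta r^2)\in B_{2r}(0)$. Let $y_k=\bar x_k+D\nu$, with $|\nu|=1$, be a point of $Y$ nearest to $\bar x_k$. Then $1-4\delta r^2\leq D\leq1+\delta r^2$, and the inequality $|y_k-x_s|\geq\ell_0$ yields
\begin{equation}\label{f:opp}
|\bar x_k-x_s|^2+2D\,\nu\cdot(\bar x_k-x_s)\geq-4\delta r^2 .
\end{equation}
The choices $s=k\pm1$ give $\nu_1=O(r)$, so $|\nu_2|\to1$. The choice $s=k$ gives $\nu_2\geq-\frac23-o(1)$, so $\nu_2\to1$. Let $\nu_1/r\to b$. Dividing \eqref{f:opp} by $r^2$ and passing to the limit, we find $(k-s)(b-s)\geq0$ for all $s\in[-2,2]$. Hence $b=k$, and
\[
y_k=\big(2kr+o(r),\ 1-r^2+o(r^2)\big).
\]

\emph{Step 3: conclusion.}
For $z\in Q^+$ we now have $|z|\leq z_2+6r^2$ and $\min_k|z-y_k|\leq1-z_2+7r^2$. It follows that $Q^+\subset W(0)$. Every horizontal section of $Q^+$ meets both segments $[y_k,\bar x_k]$, which lie on rays of length at least $7/8$. By \eqref{f:var}, the part of the section outside $\mathcal L$ has length at least $|y_1-y_{-1}|/7\geq r/2$. Thus $|W(0)\setminus\mathcal L|\geq r/6$, a contradiction.
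\end{proof}

\subsection{The energy inequality}

\begin{proposition}\label{p:gain}
Let $n=2$, $B_{3\rho}(x_*)\subset\Omega$, and $d\leq1$ in $B_{3\rho}(x_*)$. Then the assumption \eqref{f:gain} of Proposition \ref{p:clear} holds.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{l:geo} and $r:=q^{-1/2}$, so that $\alpha=1-r^2$. Choose a finite $Y\subset\partial\Omega$ with $d\leq d_Y\leq d+r^3$ in $\Omega$. Then
\begin{equation}\label{f:onA}
1-r^2\leq d_Y\leq1+r^3\qquad\text{on }A .
\end{equation}
Let $\mathcal G$ be the set of long rays which meet $A$. Let $\mathcal S$ be the set of short rays which contain a point $z$ with
\[
\tfrac14\leq d_Y(z)\leq\tfrac34,\qquad d_Y(z)+\dist(z,A)\leq1+14r^2 .
\]
Every ray meeting $A$ belongs to $\mathcal G\cup\mathcal S$. For each ray, let $\mathcal E$ and $\mathcal M$ be the inner integrals in \eqref{f:polar} for $f=|\nabla u|^p\chi_{T(A)}$ and for $f=q\chi_A$. We apply Lemma \ref{l:seg} with $m(t)=t$ to $\mu$-a.e.\ ray.

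If a ray first meets $A$ at $t=1-sr^2$, then $s\leq1$ and
\[
\mathcal E\geq e^{s-1}-o(1)\geq s-o(1).
\]
By \eqref{f:onA}, $\mathcal M\leq s+o(1)$, and if the ray is short then $\mathcal M\leq s-\delta+o(1)$. If a ray of $\mathcal S$ does not meet $A$, then $\mathcal M=0$ and $\mathcal E\geq c$. Therefore, for some $c_1>0$,
\begin{equation}\label{f:sum}
\int_{T(A)}|\nabla u|^p-q|A|\geq c_1\mu(\mathcal S)-o(1)\mu(\mathcal G),\qquad q|A|\leq2\mu(\mathcal S)+2\mu(\mathcal G).
\end{equation}
It suffices to prove that $\mu(\mathcal G)\leq C\mu(\mathcal S)$ with an absolute constant $C$.

Let $X:=\{y+\ell_0e:\ (y,e)\in\mathcal G\}$, so that $\Hm^1(X)=\ell_0\mu(\mathcal G)$. By \eqref{f:onA}, each $x\in X$ is within $r^2$ of $A$. So Lemma \ref{l:geo} applies at $x$, and $W(x)\setminus\mathcal L$ is covered by rays of $\mathcal S$. If $z=y+te\in W(x)$, with $y\in Y$ and $t=d_Y(z)$, then \eqref{f:id} and $|x-y|\geq\ell_0$ give $|x-y-e|\leq C_1r$. Hence, if $x_1,\dots,x_N$ is a maximal $3C_1r$-separated subset of $X$, the sets $W(x_i)$ are disjoint. By \eqref{f:polar} and Lemma \ref{l:geo},
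\[
\tfrac12\mu(\mathcal S)\geq\sum_i|W(x_i)\setminus\mathcal L|\geq N\delta r .
\]
On the other hand, the balls $B_{\ell_0}(y)$, $y\in Y$, are disjoint from $X$. Lemma \ref{l:balls}, applied to each set $X\cap B_{3C_1r}(x_i)$, gives $\Hm^1(X)\leq CNr$. Thus $\mu(\mathcal G)\leq C\mu(\mathcal S)$, and \eqref{f:gain} follows from \eqref{f:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Let $K_p:=\{u_p=0\}$. Each point of $\Omega\setminus\overline{\Omega_1}$ has a neighbourhood where $d\leq1$. By Propositions \ref{p:gain} and \ref{p:clear}, a smaller neighbourhood is disjoint from $K_p$ for $p$ large. Since $K_p\subset\{d\geq\alpha\}$, by compactness every neighbourhood of $\overline{\Omega_1}$ contains $K_p$ for $p$ large.

Comparison of $u_p$ with $(1-d)^+$ gives $|K_p|\geq|\{d\geq1\}|-|\Omega|/q$. Since $|\{d\geq\alpha\}|\to|\{d\geq1\}|$, we get $|\Omega_1\setminus K_p|\to0$. The Hausdorff convergence follows. Consequently every uniform limit point of $(u_p)$ vanishes on $\overline{\Omega_1}$, equals $1$ on $\partial\Omega$, and is infinity harmonic in $\Omega\setminus\overline{\Omega_1}$. So it is $w_1$.
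\end{proof}

\section{Failure of convergence in higher dimensions}\label{s:counter}

We start from a shell of width $2$, on whose middle surface minimizers do not vanish for $p$ large. We then corrugate small patches of its outer wall, so that each patch produces zeros for one large value of $p$ and none when $p$ is much larger.

\subsection{Choice of the constants}
Let $\Gamma\subset\R^2$ be a hexagonal lattice whose Voronoi cells have area $\pi/2$, and let $D:=\dist(\cdot,\Gamma)^2$. Then $|\nabla D|^2=4D$ a.e., and
\[
R^2:=\max D=\frac{\pi}{3\sqrt3}<0.605 .
\]
Set $H(\beta):=\log\frac{\beta}{1-e^{-\beta}}$ for $\beta>0$, and $H(0):=0$. Comparing a cell with the disc of the same area, we see that the mean value over a cell satisfies
\begin{equation}\label{f:mean}
\langle e^{-2\beta D}\rangle\leq e^{-H(\beta)}\qquad\text{for }\beta\geq0 .
\end{equation}
For $t\in[1,2)$ and $\tau:=2-t$, let
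\[
a_0(t):=\frac{3t(t-1)}{4(2-t)},\qquad \beta_0(t):=\frac{a_0'(t)}2-\frac{a_0(t)^2}{t^2}=\frac{3(1+6\tau-5\tau^2)}{16\tau^2}.
\]

\begin{lemma}\label{l:num}
$\int_1^2H(\beta_0)\,dt>1.384$.
\end{lemma}

\begin{proof}
An elementary integration gives
\[
\int_1^2\log\beta_0\,dt=\log\frac3{16}+\frac25\log2+\frac{\sqrt{14}}5\log(15+4\sqrt{14})>1.147 .
\]
The function $-\log(1-e^{-\beta_0})$ is positive and increasing in $\tau$, and it has the following lower bounds:
\[
\begin{array}{c|cccccc}
\tau&0.4&0.5&0.6&0.7&0.8&0.9\\ \hline
\beta_0&195/64&33/16&35/24&825/784&195/256&235/432\\
-\log(1-e^{-\beta_0})&0.048&0.135&0.264&0.429&0.628&0.868
\end{array}
\]
By the corresponding lower Riemann sum, its integral exceeds $0.237$.
\end{proof}

For $\sigma>0$ put
\[
m(t):=\Big(\frac{t+\sigma}{1+\sigma}\Big)^2,\qquad I_-:=\int_0^1\log m,\qquad I_+:=\int_1^2\log m .
\]
As $\sigma\to0$ we have $I_-\to-2$ and $I_+\to4\log2-2\in(0,0.773)$. Let $\kappa:=0.606$ and $\gamma:=0.003$. By Lemma \ref{l:num}, we can fix $\sigma\in(0,1)$ so small that
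\begin{gather}
I_-+I_+>-2,\qquad 1+e^{-\gamma}+I_-<0,\label{f:c1}\\
I_++\gamma+\kappa<\int_1^{2-\sigma}H(\beta_0)\,dt,\qquad (1+\sigma)^3(2+\sigma)R^2<2\kappa .\label{f:c2}
\end{gather}
Set $a=\beta=0$ on $[1,1+\sigma]$, and $a(t):=a_0(t-\sigma)$, $\beta(t):=\beta_0(t-\sigma)$ on $(1+\sigma,2]$. Let
\[
b(t):=\int_1^t\big(\log m-H(\beta)+\gamma\big),\qquad t\in[1,2],
\]
and extend $a$ and $b$ as constants for $t\geq2$. They are Lipschitz, and
\begin{equation}\label{f:ab}
a(1)=b(1)=0,\qquad b(2)<-\kappa,\qquad a'-2a^2/t^2\geq2\beta\quad\text{a.e.\ in }(1,2).
\end{equation}

\subsection{A family of domains}
Let $\mathbb M:=S^2\times\R^{n-3}$. On $\R^n=\R^3\times\R^{n-3}$ we use the coordinates
\[
X(t,\theta):=\big((t+\sigma)\omega,\ x''\big),\qquad t>-\sigma,\quad\theta=(\omega,x'')\in\mathbb M .
\]
We normalize the volume $d\theta$ of $\mathbb M$ so that $dx=m(t)\,dt\,d\theta$. Fix $\theta_*=(\omega_*,0)$, and let $x_*:=X(1,\theta_*)$ and $\rho:=1/100$. Let $\mathcal U\subset\mathbb M$ be the ball of radius $\rho/2$ about $\theta_*$.

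Fix a smooth bounded connected domain $\Omega^0$ which coincides with $\{0<t<2\}$ in $B_{3/2}(x_*)$ and which contains a ball of radius $2$ disjoint from $B_{3/2}(x_*)$. If $f\in C(\mathbb M)$ vanishes outside $\mathcal U$ and $|f|\leq\rho$, let $\Omega^f$ be the domain which coincides with $\{0<t<2+f(\theta)\}$ in $B_{3/2}(x_*)$ and with $\Omega^0$ elsewhere.

We call $f\in C_c^\infty(\mathcal U)$ \emph{admissible} if $|f|<\rho$ and
\begin{itemize}
\item[(A1)] $\Omega^f$ coincides with $\Omega^0$ in a neighbourhood of $\overline B_1(x_*)$;
\item[(A2)] the distance function of $\Omega^f$ satisfies $d(X(t,\theta))<1$ whenever $\theta\in\overline{\{f>0\}}$ and $|t-1|\leq1/2$.
\end{itemize}

\begin{lemma}[absence of zeros]\label{l:off}
If $f$ is admissible, then for $p$ large no minimizer in $\Omega^f$ vanishes in $\overline B_\rho(x_*)$.
\end{lemma}

\begin{proof}
We check the assumptions of Proposition \ref{p:clear}. Let $X(t,\theta)\in B_{3\rho}(x_*)$. If $f(\theta)\leq0$, the points $X(0,\theta)$ and $X(2,\theta)$ are outside $\Omega^f$. Together with (A2), this shows that $d\leq1$ in $B_{3\rho}(x_*)$.

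Let $A$ be as in Proposition \ref{p:clear}. By (A2), compactness and Lemma \ref{l:bar}, for $p$ large the set $A$ meets only lines $t\mapsto X(t,\theta)$ with $f(\theta)\leq0$. On such a line, let $1-s_-/q$ and $1+s_+/q$ be the least and the greatest values of $t$ in $A$, and let $s:=s_-+s_+$. The contribution of the line to $q|A|$ is at most $(1+o(1))s$.

Apply Lemma \ref{l:seg} from $X(0,\theta)$ with weight $m(t)$, and from $X(2,\theta)$ with weight $m(2-t)$. For a.e.\ such line, the contribution to $\int_{T(A)}|\nabla u|^p$ is at least $1-o(1)$ times
\[
e^{s_-+I_-}+e^{s_++I_+}\geq2e^{(s+I_-+I_+)/2}\geq e^{1+(I_-+I_+)/2}\,s .
\]
By \eqref{f:c1} the coefficient of $s$ exceeds $1$, and \eqref{f:gain} follows.
\end{proof}

In the next proof the $p$-energy is replaced, to leading order, by the exponential of a Hamilton--Jacobi expression. Functionals of this form appear in the work of Evans \cite{Ev}.

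\begin{lemma}[creation of zeros]\label{l:on}
There is a constant $C$ with the following property. Let $f$ be admissible and $\eta>0$. Then there is a ball $\Sigma\subset\mathcal U\setminus\supp f$, contained in the $\eta$-neighbourhood of $\theta_*$, such that for every large $p$ there exist:
\begin{itemize}
\item[(a)] $\phi\in C^\infty_c(\Sigma)$, with $\|\phi\|_\infty\leq C/p$ and $\|\phi\|_{C^2}\leq C$, such that $f+\phi$ is admissible;
\item[(b)] a competitor $u$ in $\Omega^{f+\phi}$ with $E_p(u)<0$ and $\{u=0\}\subset B_\eta(x_*)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi(\theta)\in\R^2$ be the orthogonal projection of $\omega$ onto $\omega_*^\perp$. Take a small ball $\Sigma$ with $\theta_*\notin\overline\Sigma$, so close to $\theta_*$ that, besides the stated inclusions, the following hold:
\begin{itemize}
\item[--] $X(1,\overline\Sigma)\subset B_\eta(x_*)$;
\item[--] $\Omega^f$ coincides with $\{0<t<2\}$ near each closed unit ball centred in $X(1,\overline\Sigma)$;
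\item[--] $|\omega-\omega'|\leq(1+\sigma)|\xi(\theta)-\xi(\theta')|$ for $\theta,\theta'\in\Sigma$.
\end{itemize}
This is possible by (A1).

\emph{Step 1: the corrugation.}
Fix a closed ball $\Sigma'\subset\Sigma$ and functions $\chi,\tilde\chi\in C_c^\infty(\Sigma;[0,1])$, with $\chi=1$ near $\Sigma'$ and $\tilde\chi=1$ near $\supp\chi$. Let $P$ be a smooth $\Gamma$-periodic function, chosen once and for all, with $P\geq a(2)D$ and $P=0$ on $\Gamma$. Set
\[
\phi(\theta):=\frac1p\Big(\chi(\theta)P\big(\sqrt p\,\xi(\theta)\big)-\kappa\tilde\chi(\theta)\Big).
\]
The bounds in (a) hold for $p$ large, since the terms involving derivatives of $\chi$ and $\tilde\chi$ tend to zero. Condition (A1) persists because $\theta_*\notin\overline\Sigma$, and (A2) persists on $\overline{\{f>0\}}$ by compactness.

It remains to check (A2) for $\theta=(\omega,x'')\in\supp\chi$. There is $\theta'=(\omega',x'')$ with $\sqrt p\,\xi(\theta')\in\Gamma$, $\tilde\chi(\theta')=1$ and $|\omega-\omega'|\leq(1+\sigma)R/\sqrt p$. Then $y:=X(2-\kappa/p,\theta')$ is a boundary point, and by \eqref{f:c2}
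\[
|X(1,\theta)-y|^2\leq(1-\kappa/p)^2+(1+\sigma)^3(2+\sigma)R^2/p<1
\]
for $p$ large. Also $|X(\frac32,\theta)-y|<1$, so by convexity $d(X(t,\theta))<1$ for $t\in[1,\frac32]$. For $t\in[\frac12,1)$ we have $d\leq t<1$. This proves (a).

\emph{Step 2: an oscillating profile.}
We write $D$ for $D(\sqrt p\,\xi(\theta))$. Let $\bar u:=1$ for $t\leq0$, and
\[
\bar u:=\Big(1-t+\frac1p\int_0^t\log m\Big)^+\ \text{ for }0\leq t\leq1,\qquad
\bar u:=t-1-\frac{a(t)D+b(t)}p\ \text{ for }t\geq1 .
\]
For $p$ large, $\bar u$ is Lipschitz, non-negative, and increasing in $t\geq1$. It equals $|t-1|+O(1/p)$ for $t\geq0$, and it vanishes exactly for $t\in[1+I_-/p+o(1/p),\,1]$. By \eqref{f:ab} and the choice of $P$,
\begin{equation}\label{f:wall}
\bar u\geq1\qquad\text{if }\chi(\theta)=1\text{ and }t\geq2+\phi(\theta).
\end{equation}

For $0<t<1$ we have $m|\nabla\bar u|^p\leq1$. For $1<t<2$, since $\xi$ is $1$-Lipschitz,
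\[
|\nabla\bar u|^2\leq\Big(1-\frac{a'D+b'}p\Big)^2+\frac{4a^2D}{pt^2},
\]
and \eqref{f:ab} gives
\[
m|\nabla\bar u|^p\leq\exp\big(-\gamma+H(\beta)-2\beta D+O(1/p)\big).
\]
In the same way $|\nabla\bar u|^p$ is bounded for $t>2$. So it is bounded on $\R^n$, uniformly in $p$. By periodic averaging and \eqref{f:mean},
\begin{equation}\label{f:cone}
\limsup_{p\to+\infty}\int_{X([0,2]\times\Sigma')}|\nabla\bar u|^p\leq(1+e^{-\gamma})\,|\Sigma'| .
\end{equation}

\emph{Step 3: localization.}
Let $Q:=X(1,\Sigma')$. For a small $\zeta>0$, independent of $p$, set
\[
\psi:=(1-\zeta)\dist(\cdot,Q)-\zeta,\qquad u:=\min\{1,\max\{\bar u,\psi\}\}.
\]
The only points with $\dist(\cdot,Q)\leq1$ and $t\geq2$ are those of $X(2,\Sigma')$. So, for $\zeta$ small, $\chi(\theta)=1$ at all points of $\{\psi<1\}$ with $t\geq2-\zeta$. Moreover $\Omega^f$ coincides with $\{0<t<2\}$ in $\{\psi<1\}$. By \eqref{f:wall}, $\{u<1\}\subset\Omega^{f+\phi}$ for $p$ large, and so $u$ is a competitor. Its zero set lies in $\{\psi\leq0\}\subset B_\eta(x_*)$ and contains all the zeros of $\bar u$ with $\theta\in\Sigma'$. Hence
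\[
\liminf_{p\to+\infty}q\,|\{u=0\}|\geq-I_-\,|\Sigma'| .
\]

The region where $u=\psi<1$ contributes $O((1-\zeta)^p)$ to $\int|\nabla u|^p$. For $p$ large, the region where $u=\bar u<1$ is contained in
\[
\{0\leq t\leq2+\zeta,\ \ (1-\zeta)\dist(\cdot,Q)\leq|t-1|+2\zeta\}.
\]
As $\zeta\downarrow0$ these compact sets decrease to $X([0,2]\times\Sigma')$. Since $|\nabla\bar u|^p$ is bounded, \eqref{f:cone} gives
\[
\limsup_{\zeta\to0}\ \limsup_{p\to+\infty}E_p(u)\leq(1+e^{-\gamma}+I_-)\,|\Sigma'| .
\]
The right-hand side is negative by \eqref{f:c1}, and (b) follows by fixing $\zeta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
For fixed $p>n$ and $\eta>0$, consider the following properties of $\Omega^f$:
\begin{itemize}
\item[(I)] some competitor $w$ has $E_p(w)<0$ and $\{w=0\}\subset B_\eta(x_*)$;
\item[(II)] no minimizer vanishes in $\overline B_\rho(x_*)$.
\end{itemize}
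Under (I), every minimizer $u$ vanishes somewhere in $B_\eta(x_*)$. Otherwise the zero sets of $u$ and $w$ would be disjoint, and $E_p(\min\{u,w\})\leq E_p(u)+E_p(w)<E_p(u)$.

Both properties are stable under uniformly small changes of $f$. Indeed, if $w$ is a competitor and $s>1$, then $\min\{1,sw\}$ has the same zero set and equals $1$ outside a compact subset of $\Omega^f$. Its energy tends to $E_p(w)$ as $s\to1$. This proves the stability of (I), and it shows that the minimal energy is upper semicontinuous in $f$. Now let $f_k\to f$ uniformly, and let $u_k$ be minimizers in $\Omega^{f_k}$ with a zero in $\overline B_\rho(x_*)$. A subsequence converges uniformly, with gradients converging weakly in $L^p$, to a competitor in $\Omega^f$. By lower semicontinuity of $E_p$ the limit is a minimizer, and it has a zero in $\overline B_\rho(x_*)$. So (II) is stable too.

Start from the admissible function $f_0=0$. Given an admissible $f_{j-1}$, Lemma \ref{l:on} provides $p_j>j$ and an admissible $f_j=f_{j-1}+\phi_j$ which satisfies (I) with $p=p_j$ and $\eta=1/j$. Lemma \ref{l:off} then provides $p_j'>p_j$ for which $f_j$ satisfies (II). Let $\delta_j>0$ be such that both properties persist within uniform distance $\delta_j$ of $f_j$. At each later step $k$ we take $p_k$ so large that $\|\phi_k\|_\infty\leq2^{-k}\min_{j<k}\delta_j$.

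The functions $\phi_j$ have disjoint supports and uniformly bounded $C^2$ norms. So $f:=\sum_j\phi_j$ is of class $C^{1,1}$, and so is $\Omega:=\Omega^f$. For every $j$, this domain satisfies (I) with $p=p_j$, $\eta=1/j$, and (II) with $p=p_j'$.

By (I) and Lemma \ref{l:bar}, $u_{p_j}(x_*)\to0$. By (II), a subsequence of $(u_{p_j'})$ converges uniformly to a non-negative function which is infinity harmonic in $B_\rho(x_*)$. By Lemma \ref{l:bar} this function is at least $1-d$, which is positive where $t<1$. It is therefore positive at $x_*$.
\end{proof}

\end{document}
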